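\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
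\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks[3]

\title{Ultrastrong coupling limits of mean force Gibbs states \\
with non-commuting coupling operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the infinite coupling limit of the mean force Gibbs state of a finite quantum system
coupled to several bosonic baths through arbitrary, not necessarily commuting, operators.
For every spectral density with finite total mass and finite reorganization energy, and at every
positive temperature, we prove that the limit exists and give a formula for it.
No non-degeneracy assumption is needed. This answers, in the ultrastrong regime, a question of
Cresser and Anders. The limit is a mixture of states minimizing a sum of variances.
For almost all coupling operators in dimension at least three it is a pure state, independent of the
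temperature and of the system Hamiltonian. For a spin coupled isotropically to three baths it is the
classical Gibbs mixture of coherent states. \medskip

\noindent \textbf{Keywords}: mean force Gibbs states; spin-boson models; ultrastrong coupling;
Laplace's method; semialgebraic sets.

\noindent \textbf{2020 Mathematics Subject Classification}: 82B10; 81S22; 81Q10; 41A60.
\end{abstract}

\section{Introduction}

The \emph{mean force Gibbs state} is the equilibrium state of a small quantum system whose
interaction with a heat bath cannot be neglected (see, e.g., \cite{TMCA}).
Let $H,W,X_1,\ldots,X_k$ be Hermitian $d\times d$ matrices. The standard model is the Hamiltonian
\begin{gather*}
\bH_\lambda:=H+\lambda^2W+\bH_\rB-\lambda\sum_{j=1}^kX_jB_j,\\
\bH_\rB:=\sum_m\omega_ma_m^\dagger a_m,\qquad B_j:=\sum_mg_{jm}(a_m+a_m^\dagger),
\end{gather*}
where $a_m^\dagger,a_m$ are the creation and annihilation operators of the bath modes,
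$\omega_m>0$, $g_m=(g_{jm})_j\in\BR^k$, and $\lambda>0$ is the coupling constant.
For a fixed inverse temperature $\beta\in(0,\infty)$, let
\begin{equation}\label{def_rho}
\trho_\lambda:=\frac{\Tr_\rB e^{-\beta\bH_\lambda}}{\Tr e^{-\beta\bH_\rB}},\qquad
Z_\lambda:=\tr\trho_\lambda,\qquad \rho_\lambda:=\frac{\trho_\lambda}{Z_\lambda},
\end{equation}
where $\Tr_\rB$ is the partial trace over the bath. Then $\rho_\lambda$ is the mean force Gibbs state.
It depends on the bath only through the \emph{spectral density}
$J:=\sum_mg_mg_m^{\mathsf T}\delta_{\omega_m}$. We allow $J$ to be any non-zero measure on
$(0,\infty)$, with values in the real positive semidefinite $k\times k$ matrices, whose
\emph{reorganization energy} $Q:=\int\omega^{-1}J(\rd\omega)$ is finite. In this generality
(\ref{def_rho}) means the limit along finite baths (Lemma \ref{lem_Wick}).
Independent baths correspond to diagonal $J$. The usual choices of $W$ are $0$ and the
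\emph{counter term} $W_{\mathrm c}:=\sum_{i,j}Q_{ij}X_iX_j$.

For $k=1$ and $W=W_{\mathrm c}$, Cresser and Anders \cite{CA} found, by an expansion in
$\lambda^{-1}$, the \emph{ultrastrong coupling limit}
\begin{equation}\label{intro_CA}
\lim_{\lambda\to\infty}\rho_\lambda
=\frac{\sum_aP_ae^{-\beta P_aHP_a}}{\tr\sum_aP_ae^{-\beta P_aHP_a}},
\end{equation}
where $P_a$ are the spectral projections of $X_1$. They obtained the same formula for two subsystems
coupled to one bath each, in which case $X_1$ and $X_2$ commute. Corrections to (\ref{intro_CA})
are computed by Latune \cite{La}. For rigorous results at strong coupling with one coupling operator,
see Dam--M{\o}ller \cite{DM} on the spectrum and Marcantoni--Merkli \cite{MM} on the dynamics.

When the $X_j$ do not commute, there are no joint spectral projections, and (\ref{intro_CA}) has no
meaning. The extension to several baths, and especially to a spin coupled in three directions, is
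posed as an open question in \cite{CA}. Hogg, Cerisola, Cresser, Horsley and Anders \cite{HCCHA}
treated the isotropic three-bath spin numerically and at weak coupling, and left the other regimes
open. Garwo{\l}a--Segal \cite{GS} studied non-commuting couplings by an approximate effective
Hamiltonian. See also the survey \cite{Road}. In this article we solve the problem in the
ultrastrong regime.

After a linear change of the $X_j$ (Section \ref{subsec_norm}), we may and do assume $2Q=I$, so that
$W_{\mathrm c}=\frac12\sum_jX_j^2$. For a unit vector $\psi\in\BC^d$ we write
$\langle A\rangle_\psi:=\langle\psi,A\psi\rangle$, and put
\[ \cE(\psi):=\langle W\rangle_\psi-\frac12\sum_{j=1}^k\langle X_j\rangle_\psi^2,\qquad
E_0:=\min_{|\psi|=1}\cE(\psi),\qquad \cM:=\{\psi\psi^\dagger\mid\cE(\psi)=E_0\}. \]
If $W=W_{\mathrm c}$, then $2\cE(\psi)$ is the sum of the variances of the $X_j$, and $\cM$ consists
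of the states of minimal uncertainty. In Section \ref{section_leading} we prove the following for
all $J$.

\begin{theorem}\label{thm_intro1}
\begin{enumerate}
\item We have $\lambda^{-2}\log Z_\lambda\to-\beta E_0$ as $\lambda\to\infty$, and every
accumulation point of $\rho_\lambda$ lies in the convex hull of $\cM$.
\item Let $W=W_{\mathrm c}$, $d\ge3$ and $k\ge2$. Then for Lebesgue almost all $(X_1,\ldots,X_k)$,
the set $\cM$ has one element. Hence $\rho_\lambda$ converges to a pure state, which does not depend
on $\beta$, $H$ or the normalized density $J$.
\item Let $W=W_{\mathrm c}$. If the $X_j$ commute, then (\ref{intro_CA}) holds with their joint
spectral projections $P_a$, of any ranks.
\end{enumerate}
\end{theorem}

If $\cM$ has more than one element, then the weights of the minimizers are decided by the prefactor
of $e^{-\beta\lambda^2E_0}$. To find it, we assume
\begin{equation}\label{finite_mass}
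\int\tr J(\rd\omega)<\infty,
\end{equation}
which says that the fields $B_j$ have finite variance. This holds for finite baths, for the
exponential cutoff used in \cite{CA}, and for the Lorentzian densities used in \cite{HCCHA}.
The main result of Sections \ref{section_pencil} and \ref{section_exist} is the following.

\begin{theorem}[Theorem \ref{thm_exist}]\label{thm_intro2}
Assume (\ref{finite_mass}). For all $H,W,X_1,\ldots,X_k$ and $\beta$, the limit
$\rho_\infty:=\lim_{\lambda\to\infty}\rho_\lambda$ exists, and
\[ \rho_\infty=\frac{\int G\,\rd m}{\tr\int G\,\rd m},\qquad
Z_\lambda\sim c\,\lambda^\alpha(\log\lambda)^be^{-\beta\lambda^2E_0}. \]
Here $G$ is the matrix-valued function (\ref{def_G}) on the compact convex set (\ref{def_K}), and
$c>0$. The measure $m$ and the exponents $\alpha\in\BQ$, $b\in\BZ_{\ge0}$ depend only on
$W,X_1,\ldots,X_k$.
\end{theorem}

In Section \ref{section_comp} we evaluate this formula. For $x\in\BR^k$, let
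\begin{equation}\label{def_D}
D(x):=W-x\cdot X+\frac{|x|^2}{2}-E_0\qquad\Bigl(x\cdot X:=\sum_jx_jX_j\Bigr).
\end{equation}
Let $V(x)\ge0$ be the lowest eigenvalue of $D(x)$, let $P_x$ be its eigenprojection, and put
$N:=\{x\mid V(x)=0\}$. The uniform probability measure on $\{V\le s\}$ converges weakly, as
$s\downarrow0$, to a probability measure $\mu$ on $N$ (Lemma \ref{lem_vol}). Also, let
\begin{equation}\label{def_Kn}
K_n:=\int\frac{2\omega}{\omega^2+\nu_n^2}J(\rd\omega),\qquad \nu_n:=\frac{2\pi n}{\beta}.
\end{equation}

\begin{theorem}[Theorem \ref{thm_regular}]\label{thm_intro3}
Assume (\ref{finite_mass}), and suppose that the rank of $P_x$ is locally constant in a neighborhood
of $N$. Then $\rho_\infty$ is the normalization of
\[ \int_Nw(x)\,P_xe^{-\beta P_xHP_x}\,\mu(\rd x),\qquad
w(x):=\prod_{n=1}^\infty\det\bigl(I-K_n(I-V''(x))\bigr)^{-1}. \]
\end{theorem}

Thus, unlike (\ref{intro_CA}), the limit can depend on the shape of $J$. At an isolated
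non-degenerate minimum where eigenvalues cross, a model with quadratic coupling to the bath appears
instead (Theorem \ref{thm_isolated}). For the spin considered in \cite{CA,HCCHA}, the answer is as
follows.

\begin{corollary}[Corollary \ref{cor_spin}]\label{cor_intro}
Let a spin of any length $s\ge\frac12$ be coupled through its three components to three identical
independent baths satisfying (\ref{finite_mass}), and let $W$ be a scalar. Then
\[ \rho_\infty=\frac{\int_{S^2}e^{-\beta\langle H\rangle_{\psi_e}}\psi_e\psi_e^\dagger\,\rd e}
{\int_{S^2}e^{-\beta\langle H\rangle_{\psi_e}}\,\rd e}, \]
where $\psi_e$ is the coherent state pointing in the direction $e$.
\end{corollary}

We also find $\rho_\infty$ for a qubit with arbitrary couplings (Corollary \ref{cor_qubit}).
For densities which violate (\ref{finite_mass}), such as the Drude density, we prove only Theorem
\ref{thm_intro1}. We do not consider the dynamics or the case $\beta=\infty$.

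Several ingredients are classical. The Gaussian representation of the bath goes back to
Feynman--Vernon \cite{FV}. The functional $\cE$ is the finite-dimensional form of Pekar's functional
for the polaron \cite{DV}, and is familiar in Jahn--Teller theory \cite{OP}. Separating the time
average of a path, and treating the other modes in the harmonic approximation, is the method of
Feynman--Kleinert \cite{FK}. The difficulty here is that the path weights are time-ordered products
of non-commuting matrices. They are not positive, and the eigenvalues of $D(x)$ may cross on $N$ and
separate at arbitrary rates. We handle this by showing that the weights extend continuously to a
compactification of the space of non-negative quadratic matrix pencils. The volume theorem of
Comte--Lion--Rolin \cite{CLR} then gives the limit, and a Gaussian interpolation inequality excludes
cancellation.

\section{Preliminaries}

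We write $\ell(A)$ for the lowest eigenvalue of a Hermitian matrix $A$, and $\Vert A\Vert$ for the
operator norm. The letter $c$ denotes positive constants independent of $\lambda$, which may change
from line to line.

\subsection{Normalization and adiabatic potential}\label{subsec_norm}

Write $2Q=M^{\mathsf T}M$, where $M$ has linearly independent rows. Since $J$ vanishes on $\ker Q$,
we have $J=M^{\mathsf T}J'M$ with $2\int\omega^{-1}J'(\rd\omega)=I$. Replacing $(X,J)$ by $(MX,J')$
changes neither the interaction nor $W_{\mathrm c}$. This justifies the normalization $K_0=2Q=I$.
As $\frac2\omega-\frac{2\omega}{\omega^2+\nu_1^2}>0$ for all $\omega$, we then have
\begin{equation}\label{def_kappa}
0\le K_n\le K_1\quad(n\ge1),\qquad \kappa:=\Vert K_1\Vert<1.
\end{equation}
Moreover $\sum_{n\in\BZ}K_n=\beta\int\coth(\beta\omega/2)J(\rd\omega)$, which is finite under
(\ref{finite_mass}).

For a unit vector $\psi$, we have
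\begin{equation}\label{formula_D}
\langle D(x)\rangle_\psi=\cE(\psi)-E_0+\frac12|x-\langle X\rangle_\psi|^2.
\end{equation}
Hence $D(x)\ge0$ and $N=\{\langle X\rangle_\psi\mid\psi\psi^\dagger\in\cM\}$. It also follows that
$\sqrt{2V}$ is $1$-Lipschitz, that $V(x)-|x|^2/2$ is concave, and that
\begin{equation}\label{bound_V}
\frac{|x|^2}{4}-c\le V(x)\le\frac12\dist(x,N)^2.
\end{equation}

\subsection{Wick series and Gaussian representation}

For an integrable Hermitian matrix function $A$ on $[0,\beta]$, let $U(A)$ be the value at $t=\beta$
of the solution of $U'=-A(t)U$, $U(0)=I$. Let $U(A;Y_1(t_1),\ldots,Y_n(t_n))$ be the same
time-ordered exponential with the matrices $Y_l$ inserted at the times $t_l$. Then
\begin{equation}\label{bound_U}
\Vert U(A;Y_1(t_1),\ldots,Y_n(t_n))\Vert
\le\exp\biggl(-\int_0^\beta\ell(A(t))\,\rd t\biggr)\prod_{l=1}^n\Vert Y_l\Vert.
\end{equation}
The \emph{covariance} of the bath is the even $\beta$-periodic function
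\[ C(t):=\int\frac{\cosh(\omega(\beta/2-t))}{\sinh(\beta\omega/2)}J(\rd\omega)\qquad(0<t<\beta), \]
whose Fourier coefficients are $\int_0^\beta C(t)\cos(\nu_nt)\,\rd t=K_n$. For any even
$\beta$-periodic symmetric matrix function $C$ with
$\Vert C\Vert_1:=\sum_{i,j}\int_0^\beta|C_{ij}|\,\rd t<\infty$, we define
\begin{multline*}
\Sigma_\lambda(A,C):=\sum_{n=0}^\infty\frac{\lambda^{2n}}{2^nn!}\sum_{i_1,j_1,\ldots,i_n,j_n}
\int_{[0,\beta]^{2n}}\prod_{l=1}^nC_{i_lj_l}(t_l-t_l')\\
{}\times U\bigl(A;X_{i_1}(t_1),X_{j_1}(t_1'),\ldots,X_{i_n}(t_n),X_{j_n}(t_n')\bigr)\,\rd t\,\rd t'.
\end{multline*}
By (\ref{bound_U}), this power series in $C$ converges for all such $C$, and
\begin{equation}\label{bound_Sigma}
\Vert\Sigma_\lambda(A,C)\Vert
\le\exp\biggl(c\lambda^2\Vert C\Vert_1-\int_0^\beta\ell(A(t))\,\rd t\biggr),
\end{equation}
where $c$ depends only on $\beta$ and $X$. If $\sum_n\tr K_n<\infty$, then $C$ is the covariance of
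the Gaussian process
\begin{equation}\label{def_xi}
\xi(t)=\xi_0+\eta(t),\qquad
\eta(t):=\sqrt{\frac2\beta}\sum_{n=1}^\infty\bigl(\eta_n\cos(\nu_nt)+\eta_n'\sin(\nu_nt)\bigr),
\end{equation}
where $\xi_0,\eta_n,\eta_n'$ are independent centered Gaussian vectors with covariances
$K_0/\beta,K_n,K_n$. Its paths lie in $L^2([0,\beta],\BR^k)$, whose norm is denoted by
$\Vert\cdot\Vert_2$.

\begin{lemma}\label{lem_Wick}
Put $A_\lambda:=H+\lambda^2W$.
\begin{enumerate}
\item For a finite bath, we have $\trho_\lambda=\Sigma_\lambda(A_\lambda,C)$.
\item For every $J$ with $K_0=I$, there are finite baths with $K_0=I$ whose covariances converge to
$C$ in $\Vert\cdot\Vert_1$. Along any such sequence, (\ref{def_rho}) converges to
$\trho_\lambda:=\Sigma_\lambda(A_\lambda,C)$.
\item If $\xi$ is a process of the form (\ref{def_xi}) with covariance $C'$, then
\[ \Sigma_\lambda(A,C'+C'')=\BE\,\Sigma_\lambda(A-\lambda\xi\cdot X,C''). \]
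In particular, under (\ref{finite_mass}),
\begin{equation}\label{formula_FK}
\trho_\lambda=\BE\,U(A_\lambda-\lambda\xi\cdot X).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We expand $e^{-\beta\bH_\lambda}$ in the Dyson series around $\bH':=A_\lambda+\bH_\rB$. Its $n$-th
term is the integral over $s_0+\cdots+s_n=\beta$ of
\[ \lambda^ne^{-s_n\bH'}(X\cdot B)e^{-s_{n-1}\bH'}\cdots(X\cdot B)e^{-s_0\bH'}. \]
For fixed $\lambda$ we have $\Vert(X\cdot B)e^{-s\bH'/2}\Vert=O(s^{-1/2})$ on $(0,\beta]$. To the
remaining factors $e^{-s_l\bH'/2}$ we apply H\"older's inequality for Schatten norms with the
exponents $\beta/s_l$, as is done for the Rabi model in \cite[Lemma 4.2]{Na}. They contribute
$\Tr e^{-\beta\bH'/2}$. Hence the trace norm of the $n$-th term is $O(R^n/\Gamma(\frac n2+1))$ for
some $R$, and we may take $\Tr_\rB$ term by term. The thermal two-point function of $B$ is $C$, so
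Wick's theorem gives $\Sigma_\lambda(A_\lambda,C)$.

(2) We have $C=\int\phi_\omega\cdot2\omega^{-1}J(\rd\omega)$, where
$\phi_\omega(t):=\frac\omega2\cosh(\omega(\beta/2-t))/\sinh(\beta\omega/2)$ has norm $1$ in
$L^1(0,\beta)$ and is continuous in $\omega$. Divide $(0,\infty)$ into finitely many intervals, and
move the mass of the finite measure $2\omega^{-1}J(\rd\omega)$ on each interval to one of its points.
The result is the density of a finite bath with $K_0=I$, and its covariance tends to $C$ as the
division is refined. The last assertion follows from the continuity of
$\Sigma_\lambda(A_\lambda,\cdot)$.

(3) Expand the right-hand side in powers of $\xi$, and apply Wick's theorem for Gaussian moments.
This gives the series for $C'+C''$, sorted according to which pairs carry $C'$. The rearrangement is
allowed because $\BE\exp(R\Vert\xi\Vert_2)<\infty$ for all $R$.
\end{proof}

\subsection{Volumes of semialgebraic sets}

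By \cite[Th\'eor\`eme 1]{CLR}, the volumes of the fibers of a globally subanalytic family, when
finite, are given by a polynomial in globally subanalytic functions of the parameter and their
logarithms. A globally subanalytic function of one variable has a convergent Puiseux expansion at
infinity \cite{vdD}. We use the following consequence.

\begin{theorem}[\cite{CLR}]\label{thm_CLR}
Let $E\subset(0,\infty)\times\BR^k$ be semialgebraic, with bounded fibers $E_t\subset\BR^k$. Then as
$t\to\infty$, either $\vol E_t$ is eventually $0$, or $\vol E_t\sim c\,t^\alpha(\log t)^b$ for some
$c>0$, $\alpha\in\BQ$, $b\in\BZ_{\ge0}$.
\end{theorem}

In particular, a bounded quotient of two such volumes has a limit. The function $V$ is semialgebraic,
and we put
\[ f(s):=\vol\{x\mid V(x)\le s\},\qquad v(\lambda):=f(\lambda^{-2}). \]
By (\ref{bound_V}), $f(s)$ is finite and $v(\lambda)\ge c\lambda^{-k}$.

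\begin{lemma}\label{lem_vol}
\begin{enumerate}
\item There is $M_0>0$ such that $f(rs)\le cr^{M_0}f(s)$ for all $r\ge1$ and $s>0$.
\item As $s\downarrow0$, the uniform probability measure on $\{V\le s\}$ converges weakly to a
probability measure $\mu$ on $N$. The probability measure proportional to $e^{-tV(x)}\rd x$ also
converges to $\mu$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quotient $f(2s)/f(s)$ is bounded near $s=0$ by Theorem \ref{thm_CLR}, near $s=\infty$ by
(\ref{bound_V}), and in between by monotonicity. Iterating gives the claim.

(2) For each cube $E$, the quotient $\vol(E\cap\{V\le s\})/f(s)$ converges by Theorem \ref{thm_CLR}.
Continuous functions are uniform limits of step functions on a compact set, so the first assertion
follows. For the second, write $e^{-tV}=\int_0^\infty te^{-ts}1_{\{V\le s\}}\,\rd s$. For any
$\varepsilon>0$, the part $s\ge\varepsilon$ has exponentially small mass, while the total mass is at
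least $e^{-1}f(1/t)\ge ct^{-k/2}$.
\end{proof}

By its definition, $\mu$ is invariant under every isometry of $\BR^k$ preserving $V$. If $N$ is a
submanifold, $V$ is smooth near $N$, and its normal Hessian $V''_\perp$ is non-degenerate, then $\mu$
is proportional to $(\det V''_\perp)^{-1/2}$ times the volume measure of $N$ \cite{Hw}.

\section{Leading order of the partition function}\label{section_leading}

In this section we prove Theorem \ref{thm_intro1}, without assuming (\ref{finite_mass}). We begin by
comparing $Z_\lambda$ with the partition function for a classical bath. A related bound for finitely
many modes was obtained with coherent states by Hepp--Lieb \cite{HL}. We need one that survives the
continuum limit, and use Gaussian interpolation as in \cite{Ka}.

\begin{proposition}\label{prop_lower}
We have
\[ Z_\lambda\ge\biggl(\frac{\beta\lambda^2}{2\pi}\biggr)^{k/2}e^{-\beta\lambda^2E_0}
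\int_{\BR^k}\tr e^{-\beta(H+\lambda^2D(x))}\,\rd x
\ge c\lambda^kv(\lambda)e^{-\beta\lambda^2E_0}. \]
\end{proposition}

\begin{proof}
The second inequality follows by restricting the integral to $\{V\le\lambda^{-2}\}$. For the first,
we may assume by Lemma \ref{lem_Wick}\,(2) that the bath is finite. Put
\[ z(s):=\tr\Sigma_\lambda\bigl(A_\lambda,sC+(1-s)\beta^{-1}I\bigr)\qquad(0\le s\le1). \]
Then $z(1)=Z_\lambda$. The constant $\beta^{-1}I$ is the covariance of $\xi_0$, so
$z(0)=\BE\tr e^{-\beta(A_\lambda-\lambda\xi_0\cdot X)}$. Substituting $\xi_0=\lambda x$ shows that
$z(0)$ is the middle expression. Thus it is enough to prove $z'\ge0$.

Differentiation of the series singles out one pair of insertions. We sum over the other pairs as in
Lemma \ref{lem_Wick}\,(1), (3). With
\begin{gather*}
\bH'':=A_\lambda-\lambda\sqrt{1-s}\,\xi_0\cdot X+\bH_\rB-\lambda\sqrt s\,X\cdot B,\\
g_{ij}(u):=\Tr\bigl(e^{-(\beta-u)\bH''}X_ie^{-u\bH''}X_j\bigr),\qquad
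h(u):=\sum_{i,j}\bigl(C(u)-\beta^{-1}I\bigr)_{ij}\,g_{ij}(u),
\end{gather*}
this gives
\[ z'(s)=\frac{\lambda^2}{\Tr e^{-\beta\bH_\rB}}\,\BE\int_{0<t'<t<\beta}h(t-t')\,\rd t\,\rd t'. \]
We have $h(\beta-u)=h(u)$ and $C(u)-\beta^{-1}I=\frac2\beta\sum_{n\ge1}K_n\cos(\nu_nu)$. Therefore
the double integral equals
\[ \frac\beta2\int_0^\beta h(u)\,\rd u
=\sum_{n=1}^\infty\int_0^\beta\cos(\nu_nu)\sum_{i,j}(K_n)_{ij}g_{ij}(u)\,\rd u. \]
Write $K_n$ as a sum of matrices $yy^{\mathsf T}$ with $y\in\BR^k$, and let $Y_{ab}$ be the entries
of $y\cdot X$ in an eigenbasis of $\bH''$ with eigenvalues $\epsilon_a$. Each $y$ contributes
\[ \sum_{a,b}|Y_{ab}|^2e^{-\beta(\epsilon_a+\epsilon_b)/2}
\int_0^\beta\cos(\nu_nu)\cosh\Bigl((\epsilon_a-\epsilon_b)\Bigl(u-\frac\beta2\Bigr)\Bigr)\,\rd u. \]
With $\epsilon:=\epsilon_a-\epsilon_b$, the last integral is
$2\epsilon\sinh(\beta\epsilon/2)/(\epsilon^2+\nu_n^2)\ge0$. Hence $z'\ge0$.
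\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intro1}]
(1) Proposition \ref{prop_lower} gives $Z_\lambda\ge ce^{-\beta\lambda^2E_0}$. For the upper bound,
split $J$ into its restrictions to $(0,\Lambda]$ and $(\Lambda,\infty)$, with covariances $C'$ and
$C''$. Then $C'$ is the covariance of a process $\xi$ as in (\ref{def_xi}), and
$\Vert C''\Vert_1\to0$ as $\Lambda\to\infty$. For $0<\theta<1$, we have
$V(x)\ge\theta(|x|^2/4-c)$ by (\ref{bound_V}) and $V\ge0$. Hence
\begin{align*}
\ell(\lambda^2W-\lambda\xi\cdot X)&=\lambda^2E_0+\lambda^2V(\xi/\lambda)-\frac{|\xi|^2}{2}\\
&\ge\lambda^2(E_0-c\theta)-\Bigl(1-\frac\theta2\Bigr)\frac{|\xi|^2}{2}.
\end{align*}
By Lemma \ref{lem_Wick}\,(3) and (\ref{bound_Sigma}),
\[ Z_\lambda\le d\,e^{\beta\Vert H\Vert}
\exp\bigl(\lambda^2(-\beta E_0+c\theta+c\Vert C''\Vert_1)\bigr)\,
\BE\exp\biggl(\Bigl(1-\frac\theta2\Bigr)\frac{\Vert\xi\Vert_2^2}{2}\biggr), \]
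where $c$ is independent of $\theta$ and $\Lambda$. The expectation is finite, since the covariance
operator of $\xi$ is of trace class and has norm at most $1$. Letting $\lambda\to\infty$, and then
$\theta\to0$ and $\Lambda\to\infty$, we get $\lambda^{-2}\log Z_\lambda\to-\beta E_0$.

Next we indicate the dependence on $W$ in the notation. For a Hermitian matrix $Y$ and $s>0$, the
Peierls--Bogoliubov inequality gives
\[ Z_\lambda(W+sY)\ge Z_\lambda(W)\exp\bigl(-\beta\lambda^2s\tr(\rho_\lambda Y)\bigr) \]
for finite baths, and hence for all $J$. If $\rho$ is an accumulation point of $\rho_\lambda$ and
$\psi_s$ minimizes $\cE(\psi)+s\langle Y\rangle_\psi$, then it follows that
\[ \tr(\rho Y)\ge\frac{E_0(W+sY)-E_0(W)}{s}\ge\langle Y\rangle_{\psi_s}. \]
As $s\downarrow0$, the accumulation points of $\psi_s$ minimize $\cE$. Thus
$\tr(\rho Y)\ge\min_{\Pi\in\cM}\tr(\Pi Y)$ for all $Y$, and $\rho$ belongs to the convex hull of the
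compact set $\cM$.

(2) The minimum $E_0$ is a locally Lipschitz function of $X$, and so is differentiable almost
everywhere. Fix a point of differentiability, and let $\psi$ be a minimizer. As a function of $X$,
$\cE(\psi)-E_0$ is non-negative and vanishes at this point. Therefore the gradient of $E_0$ with
respect to $X_j$ is that of $\cE(\psi)$, namely
\[ \Gamma_j=\frac12(\varphi_j\psi^\dagger+\psi\varphi_j^\dagger),\qquad
\varphi_j:=(X_j-\langle X_j\rangle_\psi)\psi\perp\psi. \]
Suppose that $\psi'$ is a second minimizer, not proportional to $\psi$, and define $\varphi_j'$ in the
same way. If $\Gamma_j=0$, then $\varphi_j=\varphi_j'=0$. Otherwise $\ran\Gamma_j$ is two-dimensional
and contains $\psi,\varphi_j,\psi',\varphi_j'$. In both cases $X_j$ preserves the plane spanned by
$\psi$ and $\psi'$. This plane is a proper subspace, since $d\ge3$. But for almost all $(X_1,X_2)$,
the matrix $X_1$ has simple spectrum and $X_2$ has no zero entry in its eigenbasis, so they have no
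common non-zero proper invariant subspace. Hence $\cM$ has one element almost everywhere, and (1)
applies.

(3) Let $x_a\in\BR^k$ be the joint eigenvalue on $\ran P_a$. For a finite bath, expand
(\ref{formula_FK}) in powers of $H$ and take the Gaussian expectation. We get
\[ \trho_\lambda=\sum_{n=0}^\infty(-1)^n\sum_{a_0,\ldots,a_n}P_{a_n}HP_{a_{n-1}}\cdots HP_{a_0}
\int_{0<t_1<\cdots<t_n<\beta}e^{-\lambda^2\Phi[x]/2}\,\rd t, \]
where $x(t)$ is the step function with the values $x_{a_0},\ldots,x_{a_n}$ and jump times
$t_1,\ldots,t_n$, and
\[ \Phi[x]:=\Vert x\Vert_2^2-\iint x(t)\cdot C(t-t')x(t')\,\rd t\,\rd t'. \]
Let $\bar x$ be the mean of $x(t)$. By $K_0=I$ and (\ref{def_kappa}), we have
$\Phi[x]\ge(1-\kappa)\Vert x-\bar x\Vert_2^2$, and $\Phi[x]=0$ for constant $x$. So the series has a
summable majorant independent of $J$ and $\lambda$, and the formula extends to all $J$. As
$\lambda\to\infty$, only the terms with $a_0=\cdots=a_n$ remain, and their sum is
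$\sum_aP_ae^{-\beta P_aHP_a}$.
\end{proof}

\section{Compactification of the space of non-negative pencils}\label{section_pencil}

From now on we assume (\ref{finite_mass}). Let $\gamma$ be the law of the process $\eta$ in
(\ref{def_xi}) when the covariances $K_n$ $(n\ge1)$ are replaced by $K_n(I-K_n)^{-1}$. By
(\ref{def_kappa}), $\gamma$ has the density $\cN^{-1}e^{\Vert\eta\Vert_2^2/2}$ with respect to the
original law, where
\[ \cN:=\prod_{n=1}^\infty\det(I-K_n)^{-1}<\infty. \]
Substituting $\xi=\lambda x+\eta$ in (\ref{formula_FK}), and using
$\Vert\xi\Vert_2^2=\beta\lambda^2|x|^2+\Vert\eta\Vert_2^2$, we obtain
\begin{equation}\label{formula_main}
\trho_\lambda=\cN\biggl(\frac{\beta\lambda^2}{2\pi}\biggr)^{k/2}e^{-\beta\lambda^2E_0}
\int_{\BR^k}\BE_\gamma U\bigl(H+\lambda^2D(x+\eta/\lambda)\bigr)\,\rd x.
\end{equation}

By a \emph{non-negative pencil} we mean a Hermitian matrix polynomial
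\[ q(y)=F_0+y\cdot F+\frac{|y|^2}{2}\qquad(y\in\BR^k) \]
with $q(y)\ge0$ for all $y$. The map $y\mapsto\lambda^2D(x+y/\lambda)$ is of this form, but its
coefficients are unbounded as $\lambda\to\infty$. We therefore use the coordinates
\[ S:=(I+F_0)^{-1},\qquad T_j:=S^{1/2}F_jS^{1/2}. \]
For any tuple $p=(S,T_1,\ldots,T_k)$ of Hermitian matrices, put
\begin{gather}
M_p(y):=I-S+y\cdot T+\frac{|y|^2}{2}S,\notag\\
\cK:=\{p\mid S\ge0,\ M_p(y)\ge0\text{ for all }y\in\BR^k\}.\label{def_K}
\end{gather}
For the coordinates of a pencil, we have $M_p(y)=S^{1/2}q(y)S^{1/2}$. So the non-negative pencils
correspond bijectively to the subset $\cK^\circ\subset\cK$ where $S$ is invertible. On $\cK$ we have
\begin{equation}\label{bound_T}
0\le S\le I,\qquad \pm T_j\le\frac{I-S}{s}+\frac s2S\quad(s>0).
\end{equation}
Hence $\cK$ is compact. It is convex and contains $(I,0)$, so $\cK^\circ$ is dense in $\cK$.

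For $p\in\cK$, let $P$ be the projection onto $\ran S$, put $P^\perp:=I-P$, and let $S^{-1/2}$ be
zero on $\ker S$. Letting $s\to\infty$ in (\ref{bound_T}) gives $P^\perp T_jP^\perp=0$, and hence
$P^\perp M_p(y)P^\perp=P^\perp$. We define the \emph{effective pencil} on $\ran P$ by the Schur
complement
\[ q_p(y):=S^{-1/2}\bigl(M_p(y)-(y\cdot T)P^\perp(y\cdot T)\bigr)S^{-1/2}\ge0. \]
For $p\in\cK^\circ$ this is the original pencil. The same block decomposition shows that $S+M_p(y)$
is invertible, and that
\begin{equation}\label{def_R}
\cR_p(y):=S^{1/2}(S+M_p(y))^{-1}S^{1/2}=(I+q_p(y))^{-1}P.
\end{equation}
In particular, $\cR_p(y)$ is continuous in $p\in\cK$, and determines $P$ and $q_p(y)$. Finally, let
\begin{equation}\label{def_G}
G(p):=\BE_\gamma\bigl[U(PHP+q_p(\eta))P\bigr],\qquad a(p):=\Vert S\Vert^{-1}-1\in[0,\infty].
\end{equation}

\begin{theorem}\label{thm_G}
The function $G$ is continuous on $\cK$. With $\delta:=(1-\kappa)/2$, we have
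\[ \Vert G(p)\Vert\le ce^{-\delta\beta a(p)}\qquad(p\in\cK). \]
\end{theorem}

The theorem rests on the following deterministic statement.

\begin{lemma}\label{lem_singular}
Let $p_n\in\cK^\circ$ converge to $p\in\cK$. Then for every $\eta\in L^2([0,\beta],\BR^k)$, we have
\[ U(H+q_{p_n}(\eta))\longrightarrow U(PHP+q_p(\eta))P. \]
\end{lemma}

\begin{proof}
Adding a constant to $H$, we may assume $H\ge0$. Write $p_n=(S_n,T_n)$ and $q_n:=q_{p_n}$. Fix a unit
vector $\psi$, and let $u_n$ solve
\[ u_n'=-(H+q_n(\eta(t)))u_n,\qquad u_n(0)=\psi. \]
Then $|u_n(t)|$ is non-increasing, and $2\int_0^\beta\langle u_n,q_n(\eta)u_n\rangle\,\rd t\le1$.
From $q_n(2y)\ge0$ we get $2q_n(y)\ge q_n(0)-|y|^2$. Since $S_n^{-1}=I+q_n(0)$, the function
$v_n:=S_n^{-1/2}u_n$ satisfies
\[ \int_0^\beta|v_n|^2\,\rd t\le\beta+1+\Vert\eta\Vert_2^2. \]
Put $z_n:=S_n^{1/2}u_n=S_nv_n$. Then $|z_n|\le1$, and
\begin{equation}\label{eq_zn}
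z_n'=-S_n^{1/2}Hu_n-(I-S_n+\eta\cdot T_n)v_n-\frac{|\eta|^2}{2}z_n.
\end{equation}
By the Cauchy--Schwarz inequality, the right-hand sides are uniformly integrable, so the $z_n$ are
equicontinuous. Passing to a subsequence, we may assume that $z_n\to z$ uniformly and $v_n\to v$
weakly in $L^2$. Then $z=Sv$. Since $v_n$ is bounded in $L^2$, we have
\[ u_n=S^{1/2}v_n+o(1)=S^{-1/2}z_n+o(1)\quad\text{in }L^2. \]
Hence $u_n$ converges in $L^2$ to the continuous function $u:=S^{-1/2}z$, and $Pv=S^{-1/2}u$.

Taking the limit in the integrated form of (\ref{eq_zn}), we see that $z$ is absolutely continuous
and
\begin{equation}\label{eq_z}
z'=-S^{1/2}Hu-M_p(\eta)v.
\end{equation}
Apply $P^\perp$ to (\ref{eq_z}). As $P^\perp z=0$ and $P^\perp T_jP^\perp=0$, this gives
\[ P^\perp v=-P^\perp(\eta\cdot T)S^{-1/2}u. \]
Now apply $S^{-1/2}$ to (\ref{eq_z}), and substitute the two components of $v$. We obtain
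\[ u'=-(PHP+q_p(\eta))u,\qquad u(0)=P\psi. \]
This determines $u$ independently of the subsequence.

It remains to prove the convergence at $t=\beta$. We have
$Pu_n(\beta)=S^{-1/2}z_n(\beta)+o(1)\to u(\beta)$. On the other hand, the monotonicity of $|u_n|$ and
the convergence in $L^2$ give
\[ \limsup_{n\to\infty}|u_n(\beta)|^2
\le\frac1\varepsilon\int_{\beta-\varepsilon}^\beta|u|^2\,\rd t \]
for every small $\varepsilon>0$, and the right-hand side tends to $|u(\beta)|^2$ as
$\varepsilon\downarrow0$. Hence $P^\perp u_n(\beta)\to0$, and $u_n(\beta)\to u(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_G}]
The matrices in Lemma \ref{lem_singular} have norm at most $e^{\beta\Vert H\Vert}$. So
$G(p_n)\to G(p)$ whenever $p_n\in\cK^\circ$ converges to $p\in\cK$. Since $\cK^\circ$ is dense, this
implies the continuity of $G$ on $\cK$.

For the estimate we may therefore assume $p\in\cK^\circ$, so that $a(p)=\ell(q_p(0))$. For a unit
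vector $\psi$, we can write $2\langle q_p(y)\rangle_\psi=r^2+|y-y_0|^2$ with $r\ge0$ and
$y_0\in\BR^k$. Its square root is $1$-Lipschitz in $y$. Hence
\[ 2a(p)\le\Bigl(\sqrt{2\langle q_p(y)\rangle_\psi}+|y|\Bigr)^2
\le\frac{2\langle q_p(y)\rangle_\psi}{\delta}+\frac{|y|^2}{1-\delta}. \]
Combining this with (\ref{bound_U}), we get
\[ \Vert G(p)\Vert\le e^{\beta\Vert H\Vert-\delta\beta a(p)}\,
\BE_\gamma\exp\biggl(\frac{\delta}{1-\delta}\frac{\Vert\eta\Vert_2^2}{2}\biggr). \]
The covariance operator of $\gamma$ is of trace class with norm $\kappa/(1-\kappa)$, and
$\frac{\delta}{1-\delta}\frac{\kappa}{1-\kappa}<1$ because $\delta<1-\kappa$. So the expectation is
finite.
\end{proof}

\section{Existence of the limit}\label{section_exist}

Let $p_\lambda(x)\in\cK^\circ$ be the point corresponding to the pencil
$y\mapsto\lambda^2D(x+y/\lambda)$, that is,
\[ S=(I+\lambda^2D(x))^{-1},\qquad T_j=\lambda S^{1/2}(x_j-X_j)S^{1/2}. \]
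The map $(\lambda,x)\mapsto p_\lambda(x)$ is semialgebraic, and $a(p_\lambda(x))=\lambda^2V(x)$. The
space $\cK^\times:=\{p\in\cK\mid a(p)<\infty\}$ is locally compact, and is exhausted by the compact
sets $\{a\le r\}$. Let $m_\lambda$ be the image of the measure $v(\lambda)^{-1}\rd x$ on $\BR^k$ under
$p_\lambda$. It does not depend on $H$, $\beta$ or $J$.

\begin{theorem}\label{thm_exist}
As $\lambda\to\infty$, $m_\lambda$ converges vaguely to a Radon measure $m$ on $\cK^\times$. The
function $G$ is $m$-integrable, $\tr\int G\,\rd m>0$, and
\begin{equation}\label{formula_limit}
\lim_{\lambda\to\infty}\frac{e^{\beta\lambda^2E_0}}{\lambda^kv(\lambda)}\trho_\lambda
=\cN\biggl(\frac{\beta}{2\pi}\biggr)^{k/2}\int_{\cK^\times}G\,\rd m.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem_vol}\,(1), we have
\begin{equation}\label{bound_m}
m_\lambda(\{a\le r\})=\frac{f(r\lambda^{-2})}{f(\lambda^{-2})}\le cr^{M_0}\qquad(r\ge1).
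\end{equation}
Let $E$ be the intersection of $\{a\le r\}$ with a cube in the real vector space containing $\cK$.
The sets $p_\lambda^{-1}(E)$ are the bounded fibers of a semialgebraic family. Thus $m_\lambda(E)$ is
a bounded quotient of two volumes as in Theorem \ref{thm_CLR}, and has a limit. A continuous function
$\varphi$ supported in $\{a\le r\}$ is a uniform limit of linear combinations of the indicator
functions of such sets. So $\int\varphi\,\rd m_\lambda$ converges, and the Riesz representation
theorem gives the vague limit $m$.

The measure $m$ also satisfies the bound in (\ref{bound_m}), with a larger constant. By Theorem
\ref{thm_G}, for each integer $r\ge1$ we get
\begin{equation}\label{bound_tail}
\int_{\{a>r\}}\Vert G\Vert\,\rd m_\lambda\le c\sum_{n=r}^\infty(n+1)^{M_0}e^{-\delta\beta n}
\end{equation}
uniformly in $\lambda$, and the same for $m$. The right-hand side tends to $0$ as $r\to\infty$. Since
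$G$ is continuous, it follows that $\int G\,\rd m_\lambda\to\int G\,\rd m$. The integral in
(\ref{formula_main}) is $v(\lambda)\int G\,\rd m_\lambda$, so (\ref{formula_limit}) holds. The trace
of the limit is positive by Proposition \ref{prop_lower}.
\end{proof}

Dividing (\ref{formula_limit}) by its trace, and applying Theorem \ref{thm_CLR} to $v(\lambda)$, we
obtain Theorem \ref{thm_intro2}.

\section{Computation of the limit}\label{section_comp}

First we treat the case without level crossings on $N$. The set $N$ may be singular, and the Hessian
of $V$ may degenerate.

\begin{theorem}\label{thm_regular}
Suppose that the rank of $P_x$ is locally constant in a neighborhood of $N$. Then $V$ and $P_x$ are
real analytic near $N$. With $\chi(x):=I-V''(x)$ and
\[ w(x):=\prod_{n=1}^\infty\det(I-K_n\chi(x))^{-1},\qquad \Psi(x):=w(x)P_xe^{-\beta P_xHP_x}, \]
we have
\[ \rho_\infty=\frac{\int_N\Psi\,\rd\mu}{\tr\int_N\Psi\,\rd\mu}. \]
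\end{theorem}

\begin{proof}
Near $N$, the lowest eigenvalue of $D(x)$ is separated from the others by a gap. So $P_x$ is an
analytic Riesz projection, and $V=\tr(DP_x)/\tr P_x$ is analytic. On $N$ we have $0\le\chi\le I$,
because $V$ is minimal there and $V-|x|^2/2$ is concave. Hence $w$ is positive and continuous near
$N$. We extend $\Psi$ from a neighborhood of $N$ to a bounded continuous function on $\BR^k$, and
claim that for each $r>0$,
\begin{equation}\label{claim_regular}
\lim_{\lambda\to\infty}\ \sup_{\lambda^2V(x)\le r}
\bigl\Vert\cN G(p_\lambda(x))-e^{-\beta\lambda^2V(x)}\Psi(x)\bigr\Vert=0.
\end{equation}

Take $\lambda_n\to\infty$ and $x_n$ with $\lambda_n^2V(x_n)\le r$. Since $\sqrt{2V}$ is
$1$-Lipschitz, we have $|\nabla V|\le\sqrt{2V}$. Passing to a subsequence, we may therefore assume
\[ x_n\to x\in N,\quad \lambda_n^2V(x_n)\to a_0,\quad \lambda_n\nabla V(x_n)\to b_0,\quad
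p_{\lambda_n}(x_n)\to p. \]
By the continuity of (\ref{def_R}), the spectral gap and Taylor's formula,
\[ \cR_p(y)=\lim_{n\to\infty}\bigl(I+\lambda_n^2D(x_n+y/\lambda_n)\bigr)^{-1}
=\Bigl(1+a_0+b_0\cdot y+\frac12y\cdot V''(x)y\Bigr)^{-1}P_x. \]
Thus $P=P_x$, and $q_p(y)$ is the scalar $a_0+b_0\cdot y+\frac12y\cdot V''(x)y$ on $\ran P_x$. The
linear term does not contribute to $G(p)$, because $\int_0^\beta\eta\,\rd t=0$. Computing the Gaussian
integral, we get
\[ \cN G(p)=e^{-\beta a_0}P_xe^{-\beta P_xHP_x}\,
\cN\prod_{n=1}^\infty\det\bigl(I+(I-K_n)^{-1}K_nV''(x)\bigr)^{-1}=e^{-\beta a_0}\Psi(x). \]
The continuity of $G$ now proves (\ref{claim_regular}).

By (\ref{claim_regular}), (\ref{bound_m}) and (\ref{bound_tail}), we have
\[ \cN\int_{\BR^k}G(p_\lambda(x))\,\rd x
=\int_{\BR^k}e^{-\beta\lambda^2V(x)}\Psi(x)\,\rd x+o(v(\lambda)). \]
Since $\int e^{-\beta\lambda^2V}\rd x\ge e^{-\beta}v(\lambda)$, the theorem follows from
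(\ref{formula_main}) and Lemma \ref{lem_vol}\,(2).
\end{proof}

\begin{corollary}\label{cor_spin}
Let $L_1,L_2,L_3$ be the spin matrices of spin $s\ge\frac12$. Let $X_j=gL_j$ with $g>0$, and let $W$
be a scalar. For $e\in S^2$, let $\psi_e$ be a unit vector with $(e\cdot L)\psi_e=s\psi_e$. Then
$\rho_\infty$ is the normalization of
\[ \int_{S^2}e^{-\beta\langle H\rangle_{\psi_e}}\,\psi_e\psi_e^\dagger\,
\prod_{n=1}^\infty\bigl(e\cdot(I-K_n)^{-1}e\bigr)^{-1}\,\rd e. \]
If $J$ is a scalar measure times $I$, then the product does not depend on $e$.
\end{corollary}

\begin{proof}
We have $V(x)=\frac12(|x|-gs)^2$, and the lowest eigenvalue is simple for $x\ne0$. Hence $N$ is the
sphere of radius $gs$, and $\mu$ is uniform by rotation invariance. At $x=gse$ we have
$P_x=\psi_e\psi_e^\dagger$ and $V''(x)=ee^{\mathsf T}$. Finally,
\[ \det\bigl(I-K_n+K_nee^{\mathsf T}\bigr)=\det(I-K_n)\,\bigl(e\cdot(I-K_n)^{-1}e\bigr).\qedhere \]
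\end{proof}

\begin{remark}
For identical baths and $H=-hL_3$ with $h\ne0$, Corollary \ref{cor_spin} gives the Langevin law
\[ \lim_{\lambda\to\infty}\frac{\tr(\rho_\lambda L_3)}{s}=\coth(\beta hs)-\frac{1}{\beta hs}, \]
even for $s=\frac12$. By \cite{HCCHA}, this is the magnetization of a classical spin in the same
three baths at any coupling, while the quantum spin deviates from it at finite coupling. If the three
baths have equal reorganization energies but different densities, then the product in Corollary
\ref{cor_spin} is in general non-constant.
\end{remark}

Next we consider a general qubit. Let $\bsigma=(\bsigma_1,\bsigma_2,\bsigma_3)$ be the Pauli matrices,
and let $\psi_e$ be a unit vector with $(e\cdot\bsigma)\psi_e=\psi_e$.

\begin{corollary}\label{cor_qubit}
Let $d=2$, $W=W_{\mathrm c}$ and $X_j=\alpha_j+v_j\cdot\bsigma$, where $\alpha_j\in\BR$ and the
$v_j\in\BR^3$ are not all zero. Let $\Lambda$ be the $3\times k$ matrix with the columns $v_j$. Let
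$\tau$ be the largest eigenvalue of $\Lambda\Lambda^{\mathsf T}$, and let $\Omega$ be the unit sphere
of its eigenspace. Then $\rho_\infty$ is the normalization of
\[ \int_\Omega e^{-\beta\langle H\rangle_{\psi_e}}\,\psi_e\psi_e^\dagger\,
\prod_{n=1}^\infty\det\bigl(I-\tau^{-1}K_n\Lambda^{\mathsf T}(I-ee^{\mathsf T})\Lambda\bigr)^{-1}
\,\rd e, \]
where $\rd e$ is the uniform measure. In particular, if $\tau$ is simple and $\Omega=\{\pm e\}$, then
(\ref{intro_CA}) holds with the spectral projections of $e\cdot\bsigma$.
\end{corollary}

\begin{proof}
After translating $x$ by $(\alpha_j)_j$, we have $V(x)=\frac12|x|^2-|\Lambda x|+\frac\tau2$. The lowest
eigenvalue is simple where $\Lambda x\ne0$, and $N=\Lambda^{\mathsf T}\Omega$. The function $V$ is
invariant under the orthogonal group of the span of $N$, so $\mu$ is uniform. At
$x=\Lambda^{\mathsf T}e$ we have $\Lambda x=\tau e$, and hence $P_x=\psi_e\psi_e^\dagger$ and
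$\chi(x)=\tau^{-1}\Lambda^{\mathsf T}(I-ee^{\mathsf T})\Lambda$. The last assertion holds because the
product is even in $e$.
\end{proof}

Finally we allow level crossings at isolated minima. For $x\in N$ and $y\in\BR^k$, put
\[ \Theta_x(y):=P_x(y\cdot X)D(x)^{-1}(y\cdot X)P_x, \]
where $D(x)^{-1}$ is taken to be zero on $\ker D(x)$.

\begin{theorem}\label{thm_isolated}
Suppose that $N$ is finite, and that $V(x)\ge c\dist(x,N)^2$ near $N$. Then, with $\xi$ as in
(\ref{def_xi}),
\[ \lim_{\lambda\to\infty}e^{\beta\lambda^2E_0}\trho_\lambda
=\sum_{x\in N}\BE\bigl[U\bigl(P_xHP_x-\Theta_x(\xi)\bigr)P_x\bigr], \]
and $\rho_\infty$ is the normalization of the right-hand side.
\end{theorem}

\begin{proof}
Let $x\in N$. By (\ref{formula_D}), every unit vector $\psi\in\ker D(x)$ has
$\langle X\rangle_\psi=x$, so $P_x(x_j-X_j)P_x=0$. For $u,y\in\BR^k$, taking the Schur complement with
respect to $P_x$ gives
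\[ \lim_{\lambda\to\infty}\cR_{p_\lambda(x+u/\lambda)}(y)
=\Bigl(I+\frac{|u+y|^2}{2}P_x-\Theta_x(u+y)\Bigr)^{-1}P_x. \]
Thus every accumulation point $p$ of $p_\lambda(x+u/\lambda)$ has $P=P_x$ and
$q_p(y)=\frac12|u+y|^2P_x-\Theta_x(u+y)$. By Theorem \ref{thm_G} and the assumption,
$\Vert G(p_\lambda(x+u/\lambda))\Vert$ is bounded by a fixed Gaussian in $u$, as long as $x+u/\lambda$
stays in a small ball around $x$. The complement of these balls contributes an exponentially small
amount to the integral in (\ref{formula_main}). By dominated convergence, the required limit is
\[ \cN\biggl(\frac\beta{2\pi}\biggr)^{k/2}\sum_{x\in N}\int_{\BR^k}
\BE_\gamma\Bigl[e^{-\Vert u+\eta\Vert_2^2/2}\,U\bigl(P_xHP_x-\Theta_x(u+\eta)\bigr)P_x\Bigr]\,\rd u. \]
The measure $\cN(\beta/2\pi)^{k/2}e^{-\Vert u+\eta\Vert_2^2/2}\,\rd u\,\gamma(\rd\eta)$ is the law of
$(\xi_0,\eta)$ in (\ref{def_xi}), which gives the formula. Its trace is positive by Proposition
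\ref{prop_lower}.
\end{proof}

Each summand in Theorem \ref{thm_isolated} is the Feynman--Kac expression for the Hamiltonian
$P_xHP_x+\bH_\rB-\Theta_x(B)$, whose coupling is quadratic in the fields.

\begin{example}
Let $d=3$, $k=1$, $r>2$, and
\[ W=\begin{bmatrix}0&0&0\\0&0&0\\0&0&r\end{bmatrix},\qquad
X_1=\begin{bmatrix}0&0&1\\0&0&0\\1&0&0\end{bmatrix}. \]
Then $E_0=0$ and
$V(x)=\frac12\bigl(x^2+r-\sqrt{r^2+4x^2}\bigr)\ge\bigl(\frac12-\frac1r\bigr)x^2$. Hence $N=\{0\}$, and
the rank of $P_x$ is $2$ at $x=0$ and $1$ elsewhere. On $\ran P_0\simeq\BC^2$ we have
$\Theta_0(y)=y^2(I+\bsigma_3)/(2r)$. So $\rho_\infty$ is the mean force Gibbs state of a two-level
system with the finite quadratic coupling $-(I+\bsigma_3)B_1^2/(2r)$.
\end{example}

\end{document}
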